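\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\title{On the Irregularity of the Euler Solution Map:\\ a Proof by Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inci proved that the time $T$ solution map of the incompressible Euler equation in $H^s(\R^n)$, $n\geq 2$, $s>n/2+1$, is nowhere locally uniformly continuous and nowhere differentiable. We give a short proof of both statements. Multiplying the initial value by a number close to $1$ amounts to a small shift in time. Uniform continuity on an open set would therefore make the solutions starting in some ball equicontinuous in time, and testing the equation against a concentrated bump shows that they are not. The argument also works on the torus.
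\end{abstract}

\section{Introduction}\label{sec_intro}

The velocity $u(t,x)$ and the pressure $p(t,x)$ of an ideal fluid filling $\R^n$, $n\geq 2$, obey the Euler equation
\begin{equation}\label{E}
 \partial_t u+(u\cdot\nabla)u=-\nabla p,\qquad \operatorname{div}u=0,\qquad u(0)=u_0 .
\end{equation}
We study it in $H^s_\sigma$, the space of divergence-free vector fields in $H^s(\R^n;\R^n)$. For real $s>n/2+1$ the problem is locally well-posed in Hadamard's sense.

\begin{Th}[Kato \cite{kato}; see also \cite{kp}]\label{th_kato}
Let $n\geq2$ and $s>n/2+1$. Each point of $H^s_\sigma$ has a neighborhood $W$ such that, for some $\tau>0$, problem \eqref{E} has exactly one solution $u\in C^0([0,\tau];H^s_\sigma)$ for every $u_0\in W$. The map $W\to C^0([0,\tau];H^s_\sigma)$, $u_0\mapsto u$, is continuous.
\end{Th}

Given $T>0$, let $U_T\subseteq H^s_\sigma$ be the open set of initial values whose solution lives beyond time $T$, and let
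\[
 E_T:U_T\to H^s_\sigma,\qquad u_0\mapsto u(T).
\]
This map is continuous, and one may ask whether it has any more regularity.

\begin{Def}
A map between metric spaces is called nowhere locally uniformly continuous if its restriction to each nonempty open set fails to be uniformly continuous.
\end{Def}

Our purpose is to give a simple proof of the following results of Inci \cite{thesis,inci}.

\begin{Th}\label{th_uniform}
Let $n\geq 2$, $s>n/2+1$ and $T>0$. Then $E_T:U_T\to H^s_\sigma$ is nowhere locally uniformly continuous.
\end{Th}

Since H\"older maps are uniformly continuous and $C^1$ maps are locally Lipschitz, this contains

\begin{Coro}
There is no nonempty open subset of $U_T$ on which $E_T$ is H\"older continuous, Lipschitz continuous or of class $C^1$.
\end{Coro}

Differentiability at a single point has to be excluded separately.

\begin{Th}\label{th_diff}
Let $n\geq 2$, $s>n/2+1$ and $T>0$. Then $E_T:U_T\to H^s_\sigma$ is not Fr\'echet differentiable at any point of $U_T$.
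\end{Th}

The method is to compare an initial value with a \emph{scalar multiple of itself}. Equation \eqref{E} is quadratic, so
\[
 E_T(\lambda u_0)=\lambda\,E_t\big(E_T(u_0)\big),\qquad \lambda=1+t/T .
\]
It is also reversible, so $w=E_T(u_0)$ fills an open set when $u_0$ does. If $E_T$ were uniformly continuous on an open set, we would thus have $\|E_t(w)-w\|_s\to0$ as $t\to 0$, uniformly for $w$ in some ball. This is impossible because $(w\cdot\nabla)w$ loses a derivative. No estimate of the solutions between the times $0$ and $T$ is involved, and Theorem \ref{th_kato} is the only result on \eqref{E} needed for Theorem \ref{th_uniform}. For Theorem \ref{th_diff} we add the two classical energy inequalities.

\medskip\noindent
\emph{Related work:} Himonas and Misio\l ek \cite{hm} showed that the solution map is not uniformly continuous on bounded sets. Inci's proof of the theorems above starts from a geodesic formulation of \eqref{E} with an analytic exponential map. It then uses the transport of vorticity and a Biot--Savart estimate for the differential of the exponential map far from the support of the data. (The geometric results of \cite{thesis} are of independent interest; they are neither used nor reproved here.) The Lagrangian method was carried over to $\T^2$ by Inci and Li \cite{il}, and it is used for the generalized SQG equations by Misio\l ek, Vu and Yoneda \cite{mvy}. Bourgain and Li \cite{bl} obtained non-uniform dependence for all $s\geq0$, as well as nowhere uniform continuity, by a localized Galilean boost. In these works a small scale perturbation is carried by two slightly different flows, and one has to prove that its two copies drift apart. The present proof has no such step.

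Several of our ingredients have antecedents. Using homogeneity to turn dependence on the data into regularity in time is an idea of B\'enilan and Crandall \cite{bc}; in Inci's proof the same scaling serves to reduce to $T=1$. Proposition \ref{prop_time} is a nonlinear version of the fact that a norm continuous semigroup has a bounded generator \cite[Chapter 1]{pazy}. The interaction of low and high frequencies behind it is the usual source of non-uniform dependence, see for instance \cite{hm,ldl}. From \cite{thesis} we take the use of shrinking bumps of fixed size in $H^s$, and the observation that a lower bound linear in the radius rules out differentiability. The interpolation in Lemma \ref{lemma_back} is of Bona--Smith type \cite{bs,abitz}. To our knowledge, the reduction of the two theorems to a short-time statement by scaling and reversibility is new.

\medskip\noindent
\emph{Outline:} Section \ref{sec_flow} fixes the notation and lists the elementary properties of the flow. The short-time statement is proved in Section \ref{sec_time}. Section \ref{sec_appl} derives the two theorems from it and treats the torus. Appendix \ref{sec_aux} contains the energy inequalities.

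\section{The Euler flow}\label{sec_flow}

From here on $n\geq2$ and $s>n/2+1$ are fixed, and $m$ is the smallest integer with $m>s$.

\subsection{Sobolev spaces}

For $r\in\R$ we write $H^r=H^r(\R^n;\R^n)$, with the norm
\[
 \|f\|_r^2=\int_{\R^n}(1+|\xi|^2)^r|\hat f(\xi)|^2\,d\xi .
\]
The $L^2$ pairing satisfies $|\langle f,h\rangle|\leq\|f\|_r\|h\|_{-r}$. We denote by $B_\rho(f)$ the open ball in $H^s_\sigma$ with center $f$ and radius $\rho$, and by $C^\infty_{\sigma,c}$ the smooth divergence-free fields with compact support. Elements of $H^s$ are $C^1$ and vanish at infinity. The Sobolev imbedding and the algebra property of $H^{s-1}(\R^n)$ provide a constant $C=C(n,s)$ with
\begin{equation}\label{product}
 \|f\|_{L^\infty}+\|df\|_{L^\infty}\leq C\|f\|_s,\qquad
 \|(f\cdot\nabla)h\|_{s-1}\leq C\|f\|_{s-1}\|h\|_s .
\end{equation}
We abbreviate $N(f)=(f\cdot\nabla)f$.

\subsection{Well-posedness}

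As in \cite{thesis}, a solution is a continuous curve $u$ in $H^s_\sigma$ which satisfies the time-integrated form of \eqref{E}, with $\nabla p$ continuous in $H^s$. Testing against a divergence-free field removes the pressure:
\begin{equation}\label{weak}
 \langle u(\tau)-u(0),\psi\rangle=-\int_0^\tau\langle N(u(t)),\psi\rangle\,dt,\qquad \psi\in C^\infty_{\sigma,c}.
\end{equation}

If $u(t)$ is a solution and $\lambda\neq0$, then $\lambda u(\lambda t)$ is a solution with pressure $\lambda^2p(\lambda t)$. The choice $\lambda=-1$ shows that Theorem \ref{th_kato} also holds backward in time. Each $u_0$ therefore has a unique maximal solution $u$, defined on an open interval containing $0$. For any $t\in\R$, let $U_t$ be the set of those $u_0$ for which this interval contains $t$, and put $E_t(u_0)=u(t)$. We use three properties of these maps.

\begin{itemize}
\item[(F1)] The map $(t,u_0)\mapsto E_t(u_0)$ is continuous and has an open domain, and $E_{t+t'}(u_0)=E_{t'}(E_t(u_0))$ whenever the right side is defined. In particular $E_T:U_T\to U_{-T}$ is a homeomorphism between open subsets of $H^s_\sigma$, with inverse $E_{-T}$.
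\item[(F2)] For $\lambda>0$ we have $E_t(\lambda u_0)=\lambda E_{\lambda t}(u_0)$ whenever one side is defined.
\item[(F3)] Every bounded subset of $H^s_\sigma$ is contained in $U_\tau$ for some $\tau>0$.
\end{itemize}

Property (F1) follows from Theorem \ref{th_kato} as it does for ordinary differential equations. Indeed, finitely many of the neighborhoods $W$ cover a compact piece of a trajectory, so nearby the flow is a finite composition of local solution maps. Property (F2) restates the scaling. For (F3), note that $U_1$ is a neighborhood of $0$ and that $U_\tau=\tau^{-1}U_1$ by (F2).

\section{Dependence on time}\label{sec_time}

Each solution is continuous in time with values in $H^s$. We now show that this continuity is not uniform on any ball of initial values.

\begin{Prop}\label{prop_time}
There is a constant $c=c(n,s)>0$ with the following property. Let $v\in H^s_\sigma$ and $0<R\leq\|v\|_s$. Then there are times $t_k\geq0$ with $t_k\to0$ and fields $w_k\in U_{t_k}$, $k\geq1$, such that
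\begin{equation}\label{size}
 \|w_k-v\|_r\leq R\,k^{r-s},\qquad 0\leq r\leq m,
\end{equation}
and
\begin{equation}\label{jump}
 \liminf_{k\to\infty}\|E_{t_k}(w_k)-w_k\|_s\geq cR\,\frac{\|v\|_{L^\infty}}{\|v\|_s}.
\end{equation}
\end{Prop}

We obtain $w_k$ by adding to $v$ a bump of the following kind.

\begin{Lemma}\label{lemma_bump}
There is a nonzero $g\in C^\infty_{\sigma,c}$ such that for all $x^*\in\R^n$ and $k\geq1$ the field $g_k(x)=k^{n/2-s}g\big(k(x-x^*)\big)$ satisfies
\begin{equation}\label{bump}
 \|g_k\|_r\leq k^{r-s},\qquad |r|\leq m .
\end{equation}
\end{Lemma}

\begin{proof}
Take a nonzero $\phi\in C_c^\infty(\R^n)$ and put $g=\Delta^m(\partial_2\phi,-\partial_1\phi,0,\dots,0)$. Then $g\in C^\infty_{\sigma,c}$, and $\hat g$ is a nonzero Schwartz function which is $O(|\eta|^{2m})$ at $\eta=0$. Substituting $\xi=k\eta$ we find
\[
 k^{2(s-r)}\|g_k\|_r^2=\int(k^{-2}+|\eta|^2)^r|\hat g(\eta)|^2\,d\eta
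 \leq\int\big((1+|\eta|^2)^m+|\eta|^{-2m}\big)|\hat g(\eta)|^2\,d\eta .
\]
The last integral is finite, and we multiply $\phi$ by a constant to make it equal to $1$.
\end{proof}

A nonzero field with compact support is not constant in any direction. By compactness of the unit sphere in $\R^n$ we thus have
\[
 \gamma:=\min_{|e|=1}\|(e\cdot\nabla)g\|_0^2>0 .
\]

\begin{proof}[Proof of Proposition \ref{prop_time}]
Let $x^*$ be a point where $|v|$ is maximal, and write $v(x^*)=\|v\|_{L^\infty}\,e$ with $|e|=1$. Define
\[
 w_k=v+Rg_k,\qquad \psi_k=k^{2s-2}(e\cdot\nabla)g_k\in C^\infty_{\sigma,c}.
\]
From \eqref{bump} we get \eqref{size}, the bound $\|w_k\|_s\leq2\|v\|_s$, and
\begin{equation}\label{test}
 \|\psi_k\|_{1-s}\leq1,\qquad \|\psi_k\|_{-s}\leq 1/k .
\end{equation}
We estimate $\langle N(w_k),\psi_k\rangle$ from below by a direct computation, and from above by means of the equation.

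For the lower bound, write
\[
 N(w_k)=N(v)+R(g_k\cdot\nabla)w_k+R(v\cdot\nabla)g_k .
\]
By \eqref{test}, $\langle f,\psi_k\rangle\to0$ for each $f\in H^s$, and hence by density for each $f\in H^{s-1}$. This applies to $f=N(v)$. The second term is $O(1/k)$ in $H^{s-1}$ by \eqref{product} and \eqref{bump}, so its pairing with $\psi_k$ also tends to $0$. In the third term we substitute $y=k(x-x^*)$. The powers of $k$ cancel, and
\[
 \langle(v\cdot\nabla)g_k,\psi_k\rangle
 =\int\big(v(x^*+y/k)\cdot\nabla\big)g(y)\cdot(e\cdot\nabla)g(y)\,dy
 \;\longrightarrow\;\|v\|_{L^\infty}\|(e\cdot\nabla)g\|_0^2 .
\]
Therefore
\begin{equation}\label{lower}
 \lim_{k\to\infty}\langle N(w_k),\psi_k\rangle\geq\gamma R\|v\|_{L^\infty}.
\end{equation}

For the upper bound, use (F3) to choose $\tau>0$ with $w_k\in U_\tau$ for all $k$. Put
\[
 u_k(t)=E_t(w_k),\qquad \tau_k=\tau/\sqrt k,\qquad d_k=\max_{0\leq t\leq\tau_k}\|u_k(t)-w_k\|_s,
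\]
and let $t_k\in[0,\tau_k]$ be a time at which the maximum is attained. Identity \eqref{weak} can be rearranged as
\[
 \langle N(w_k),\psi_k\rangle=-\frac1{\tau_k}\langle u_k(\tau_k)-w_k,\psi_k\rangle
 -\frac1{\tau_k}\int_0^{\tau_k}\langle N(u_k(t))-N(w_k),\psi_k\rangle\,dt .
\]
On $[0,\tau_k]$ we have $\|N(u_k(t))-N(w_k)\|_{s-1}\leq Cd_k(\|u_k(t)\|_s+\|w_k\|_s)$ by \eqref{product}. Together with \eqref{test} this gives
\begin{equation}\label{upper}
 \langle N(w_k),\psi_k\rangle\leq\frac{d_k}{\tau\sqrt k}+Cd_k\big(4\|v\|_s+d_k\big).
\end{equation}

The left side of \eqref{jump} equals $d:=\liminf d_k$. If $d\leq\|v\|_s$, we compare \eqref{lower} and \eqref{upper} along a subsequence with $d_k\to d$ and obtain $\gamma R\|v\|_{L^\infty}\leq5Cd\,\|v\|_s$. Otherwise $d>R\geq R\|v\|_{L^\infty}/(C\|v\|_s)$. In both cases \eqref{jump} holds with $c=\min(1,\gamma/5)/C$.
\end{proof}

\section{Applications}\label{sec_appl}

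\subsection{Proof of Theorem \ref{th_uniform} and Theorem \ref{th_diff}}

Fix $T>0$. We regard the fields $w_k$ as values of solutions at time $T$, and use the scaling to trade the extra time $t_k$ for a small change of the initial value.

\begin{Lemma}\label{lemma_scaling}
Let $v,R,w_k,t_k$ be as in Proposition \ref{prop_time}. Suppose that $w_k\in U_{-T}$ for all $k$ and that the sequence $a_k=E_{-T}(w_k)$ is bounded in $H^s$. Then $b_k=(1+t_k/T)a_k$ belongs to $U_T$, and
\[
 \|b_k-a_k\|_s\to0,\qquad
 \liminf_{k\to\infty}\|E_T(b_k)-E_T(a_k)\|_s\geq cR\,\frac{\|v\|_{L^\infty}}{\|v\|_s}.
\]
\end{Lemma}

\begin{proof}
Put $\lambda_k=1+t_k/T$. Then $\lambda_k\to1$, so $\|b_k-a_k\|_s\to0$. By (F1), $E_{\lambda_kT}(a_k)$ is defined and equals $E_{t_k}(w_k)$. By (F2), $b_k\in U_T$ and
\[
 E_T(b_k)-E_T(a_k)=\lambda_k\big(E_{t_k}(w_k)-w_k\big)+(\lambda_k-1)w_k .
\]
The last term tends to $0$ in $H^s$, and \eqref{jump} applies to the first.
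\end{proof}

\begin{proof}[Proof of Theorem \ref{th_uniform}]
Consider any ball $B_{2\rho}(u_0)\subseteq U_T$. By (F1) the set $E_T(B_\rho(u_0))$ is open. It therefore contains a closed ball with some center $v\neq0$ and some radius $0<R\leq\|v\|_s$. The fields $w_k$ of Proposition \ref{prop_time} lie in this ball, so $a_k=E_{-T}(w_k)\in B_\rho(u_0)$. By Lemma \ref{lemma_scaling}, $\|b_k-a_k\|_s\to 0$, while $\liminf\|E_T(b_k)-E_T(a_k)\|_s>0$. As $b_k\in B_{2\rho}(u_0)$ for large $k$, the map $E_T$ is not uniformly continuous on $B_{2\rho}(u_0)$.
\end{proof}

To exclude differentiability at $u_0$ we use the same sequences, and make sure that they stay within distance $O(R)$ of $u_0$.

\begin{proof}[Proof of Theorem \ref{th_diff}]
Let $u_0\in U_T$ and $v_0=E_T(u_0)$. We claim that there is $\kappa>0$ such that for every sufficiently small $R>0$ one can find $v\in H^m\cap U_{-T}$ with
\begin{equation}\label{center}
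 \|v-v_0\|_s\leq R\leq\|v\|_s,\qquad \|v\|_{L^\infty}\geq\kappa\|v\|_s,\qquad \|E_{-T}(v)-u_0\|_s\leq2R .
\end{equation}
If $v_0\neq0$, put $\kappa=\|v_0\|_{L^\infty}/(2\|v_0\|_s)$. Since $E_{-T}$ is continuous, any mollification $v$ of $v_0$ which is close enough to $v_0$ will do. If $v_0=0$, then $u_0=0$. In this case fix $f\in C^\infty_{\sigma,c}$ with $\|f\|_s=1$, and put $\kappa=\|f\|_{L^\infty}$ and $v=Rf$. The last condition holds because $E_{-T}(Rf)=RE_{-RT}(f)$ and $E_{-RT}(f)\to f$ as $R\to0$. This proves the claim.

Let $V$ and $A$ be the neighborhood of $v_0$ and the constant given by Lemma \ref{lemma_back}. Take $R$ so small that also $B_{3R}(v_0)\subseteq V$, and apply Proposition \ref{prop_time} to $v$ and $R$. Then $v,w_k\in V\cap H^m$. For $a_k=E_{-T}(w_k)$, Lemma \ref{lemma_back} and \eqref{size} yield
\[
 \|a_k-E_{-T}(v)\|_s\leq A\,(Rk^{-s})^{1-s/m}\big(2\|v\|_m+Rk^{m-s}\big)^{s/m}\;\longrightarrow\;AR
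 \qquad(k\to\infty).
\]
In particular Lemma \ref{lemma_scaling} applies. By \eqref{center}, both $a_k$ and $b_k$ lie in $B_{(A+3)R}(u_0)$ for large $k$.

Suppose now that $E_T(u_0+h)=v_0+Lh+\mathcal R(h)$, where $L$ is a bounded linear operator on $H^s_\sigma$ and $\|\mathcal R(h)\|_s=o(\|h\|_s)$. Then
\[
 E_T(b_k)-E_T(a_k)=L(b_k-a_k)+\mathcal R(b_k-u_0)-\mathcal R(a_k-u_0),
\]
and $L(b_k-a_k)\to0$. Lemma \ref{lemma_scaling} and \eqref{center} give
\[
 c\kappa R\leq 2\sup\big\{\|\mathcal R(h)\|_s \;:\; \|h\|_s\leq(A+3)R\big\}
\]
for all small $R$. The constants $c,\kappa,A$ do not depend on $R$, and the right side is $o(R)$ as $R\to0$. This is a contradiction.
\end{proof}

\subsection{The periodic case}

The bump sits at a maximum point of $|v|$, so the construction needs no room at infinity. It therefore carries over to $\T^n=\R^n/\mathbb Z^n$, with periodic velocity and pressure. The next statement was proved for $n=2$ in \cite{il}, where the case $n=3$ was left open.

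\begin{Th}
For all $n\geq2$, $s>n/2+1$ and $T>0$, Theorems \ref{th_uniform} and \ref{th_diff} hold on $\T^n$, both in $H^s_\sigma(\T^n;\R^n)$ and in its subspace of fields with mean zero.
\end{Th}

\begin{proof}
Theorem \ref{th_kato}, the inequalities \eqref{product} and Theorem \ref{th_energy} are valid on $\T^n$; see \cite{em} and \cite[Chapter 17]{taylor}. In Lemma \ref{lemma_bump} choose $\phi$ supported in $\{|x|<1/4\}$, and regard $g_k$ as a field on $\T^n$. For fields supported in a ball of radius $1/4$, the $H^r$ norms on $\T^n$ and on $\R^n$ are equivalent. After multiplying $g$ by a small constant, \eqref{bump} thus holds on $\T^n$ for $r\in\{1-s,2-s,0,s-1,s,m\}$, which are the only values used. The remaining arguments are unchanged. They can be carried out within the fields of mean zero, because $g_k$ has mean zero and both the flow and mollification preserve the mean.
\end{proof}

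\appendix
\section{Auxiliary estimates}\label{sec_aux}

This appendix is needed only for nowhere differentiability. We quote the classical energy inequality of order $m$, which expresses the persistence of regularity.

\begin{Th}[\cite{bkm} for $n=3$, \cite{kp} in general]\label{th_energy}
Let $u\in C^0([0,T];H^s_\sigma)$ solve \eqref{E}, and let $u(0)\in H^m$. Then $u\in C^0([0,T];H^m)$ and
\[
 \|u(T)\|_m\leq C_m\|u(0)\|_m\exp\Big(C_m\int_0^T\|du(t)\|_{L^\infty}\,dt\Big),
\]
where $C_m$ depends only on $n$ and $m$.
\end{Th}

\begin{Lemma}\label{lemma_back}
For each $v_0\in U_{-T}$ there are a neighborhood $V\subseteq U_{-T}$ of $v_0$ in $H^s_\sigma$ and a constant $A>0$ such that
\[
 \|E_{-T}(w)-E_{-T}(v)\|_s\leq A\,\|w-v\|_0^{1-s/m}\big(\|w\|_m+\|v\|_m\big)^{s/m}
\]
for all $v,w\in V\cap H^m$.
\end{Lemma}

\begin{proof}
By (F1) and the compactness of $[-T,0]$ we can choose $V$ so that the solutions starting in $V$ are uniformly bounded in $H^s$ on $[-T,0]$. By \eqref{product} their Jacobians are bounded in operator norm by some $M$. The difference $z=u-\tilde u$ of two such solutions is divergence-free and satisfies
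\[
 \partial_tz+(u\cdot\nabla)z+(z\cdot\nabla)\tilde u=-\nabla(p-\tilde p).
\]
When we pair this equation with $z$, the transport term and the gradient drop out, and we get $\big|\frac{d}{dt}\|z\|_0^2\big|\leq2M\|z\|_0^2$. Gronwall's inequality and Theorem \ref{th_energy}, applied to $-u(-t)$, now give a constant $A$ with
\[
 \|E_{-T}(w)-E_{-T}(v)\|_0\leq A\|w-v\|_0,\qquad \|E_{-T}(w)\|_m\leq A\|w\|_m
\]
for all $v,w\in V\cap H^m$. It remains to apply $\|f\|_s\leq\|f\|_0^{1-s/m}\|f\|_m^{s/m}$, which is H\"older's inequality on the Fourier side.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abitz} T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily: \emph{Nonlinear interpolation and the flow map for quasilinear equations}, arXiv:2410.06909.

\bibitem{bkm} J. T. Beale, T. Kato, A. Majda: \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.

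\bibitem{bc} Ph. B\'enilan, M. G. Crandall: \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{bs} J. L. Bona, R. Smith: \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.

\bibitem{bl} J. Bourgain, D. Li: \emph{Galilean boost and non-uniform continuity for incompressible Euler}, Comm. Math. Phys. 372 (2019), 261--280.

\bibitem{em} D. Ebin, J. Marsden: \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.

\bibitem{hm} A. A. Himonas, G. Misio\l ek: \emph{Non-uniform dependence on initial data of solutions to the Euler equations of hydrodynamics}, Comm. Math. Phys. 296 (2010), 285--301.

\bibitem{thesis} H. Inci: \emph{On the well-posedness of the incompressible Euler equation}, Dissertation, Universit\"at Z\"urich, 2012, arXiv:1301.5997.

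\bibitem{inci} H. Inci: \emph{On the regularity of the solution map of the incompressible Euler equation}, Dyn. Partial Differ. Equ. 12 (2015), 97--113.

\bibitem{il} H. Inci, Y. C. Li: \emph{Nowhere-differentiability of the solution map of 2D Euler equations on bounded spatial domain}, Dyn. Partial Differ. Equ. 16 (2019), no. 4, arXiv:1805.06507.

\bibitem{kato} T. Kato: \emph{Quasi-linear equations of evolution, with applications to partial differential equations}, Lecture Notes in Math. 448, Springer, 1975, 25--70.

\bibitem{kp} T. Kato, G. Ponce: \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{ldl} J. Li, W. Deng, M. Li: \emph{Non-uniform dependence for higher dimensional Camassa--Holm equations in Besov spaces}, arXiv:2003.09623.

\bibitem{mvy} G. Misio\l ek, X.-T. Vu, T. Yoneda: \emph{Regularity of solution maps of the generalized surface quasi-geostrophic equations}, arXiv:2603.12944.

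\bibitem{pazy} A. Pazy: \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{taylor} M. E. Taylor: \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd edition, Springer, 2011.

\end{thebibliography}

\end{document}
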